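\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Uc}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Master equation for the continuous planning problem]{Well-posedness of the master equation for the planning problem in a continuous state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the master equation of the mean field planning problem on the torus, with a common noise which displaces the whole population at the jump times of a Poisson process. For a uniformly convex Hamiltonian, a monotone coupling and an arbitrary target measure, the equation has exactly one solution. No upper bound is imposed on its blow-up at the final time. This solution is the limit of penalized problems, and it is classical when the jumps have a smooth positive kernel. We describe its singularity, and we extend existence and uniqueness to games without idiosyncratic noise, which include optimal transport with a common noise.
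\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Bertucci, Lasry and Lions \cite{BLL21} studied the master equation of the planning problem with common noise when the players have finitely many states. They left open the case of a continuous state space and that of generalized optimal transport. This paper treats both, for the type of noise they considered.

\subsection*{General introduction}
In the planning problem, introduced by Lasry and Lions \cite{Lions}, the final cost of a mean field game is unknown. It has to be such that the population ends at a prescribed distribution $\nu$. Without common noise, this leads to a forward-backward system with two boundary conditions on the density. Smooth solutions were obtained in \cite{Lions} for first order systems and for quadratic Hamiltonians. Weak solutions are studied in \cite{Por,GMST,OPS} and numerical methods in \cite{ACC}. Approaches based on Schr\"odinger bridges are found in \cite{RTTY,BDH}.

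A common noise changes the problem, because the population can be thrown far from $\nu$ just before the deadline. If this happens when a time $\tau$ is left, the cost of coming back is of order $1/\tau$. This is not integrable, so the expected cost cannot in general be used to define or to select an equilibrium. Bertucci \cite{Ber23} studied the value function of optimal transport toward a random target in regimes where the expected cost is finite. For games with a given, regular final cost and a common noise, we refer to \cite{CDLL,BLL19,Ber21,CS}. To our knowledge, the master equation of the planning problem has not been solved on a continuous state space. The closest results concern the quadratic case without coupling or common noise, where it amounts to the dependence of Schr\"odinger potentials on a marginal \cite{CCL}.

\subsection*{The master equation approach}
Time runs over $[-T,0)$, so that $|t|$ is the time left. The players move on $\T$ and are subject to independent Brownian noises of intensity $\sigma>0$. At the jump times of a common Poisson process of rate $\lambda\ge0$, all of them move according to a Markov kernel $\Tc$, and their distribution $m$ becomes $\Tc m$. The value $U(t,x,m)$ of a player should solve
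\begin{equation}\label{ME}
\begin{aligned}
&-\partial_tU-\sigma\Delta_xU+H(x,D_xU)+\lambda\big(U-\Tc^*U(t,\cdot,\Tc m)\big)\\
&\quad+\int_{\T}\Big(D_mU(t,x,m,y)\cdot D_pH\big(y,D_xU(t,y,m)\big)-\sigma\dv_yD_mU(t,x,m,y)\Big)m(dy)\\
&\quad=f(x,m)+c(t,m).
\end{aligned}
\end{equation}
An incentive which does not depend on $x$ has no effect on the players. Hence $U$ is only defined up to a function of $(t,m)$, and $c$ is part of the unknown. Our main results hold for every probability measure $\nu$.
\begin{itemize}
\item Exactly one solution of \eqref{ME} drives the population to $\nu$, and the penalized problems converge to it (Theorem \ref{main}). The kernel $\Tc$ may be, for instance, any smooth map of the torus.
\item If $\Tc$ has a smooth positive density, or if $\lambda=0$, and if $f$ is differentiable in $m$, this solution is classical. Its Lipschitz constant in $m$, on densities bounded from above and below, is at most $C/|t|$ (Theorem \ref{classical}).
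\item When $\sigma=0$, the problem has a set-valued solution. At positive densities it is single-valued and unique, and it is the vanishing viscosity limit (Theorem \ref{first}).
\end{itemize}
Brownian common noise and local couplings are not treated here.

As in \cite{BLL21}, we use a penalization, estimates which ignore the final cost, and the pairing $\la U(m)-V(m'),m-m'\ra$ of two solutions. Two difficulties are specific to our setting. First, along trajectories this pairing is a product of factors of sizes $|t|^{-1/2}$ and $|t|^{1/2}$, so that estimates alone do not make it vanish at the final time. We show that it does vanish by proving that the final position of a player carries all the asymptotic information on the player's path (Lemma \ref{tail}). Second, the jump term is of size $1/|t|$ and involves $U$ at measures far from $\nu$. To differentiate it, we need bounds on the linearized system with the exact scaling in $t$ (Lemma \ref{lin}).

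\subsection*{Structure of the paper}
Section 1 contains the assumptions and a regularizing effect. Existence and uniqueness are proved in section 2, and classical regularity in section 3. Section 4 deals with the case $\sigma=0$.

\section{Notations and preliminary results}
\subsection{Notations}
\begin{itemize}
\item $\Pc$ is the set of probability measures on $\T$, with the Wasserstein distances $W_1,W_2$. The subset $\Pc_M$ consists of the densities with values in $[1/M,M]$. The pairing of functions and distributions is $\la\cdot,\cdot\ra$.
\item Functions of $x$ are taken modulo constants. When a representative is needed we take the one with zero mean, except for the solution of a Hamilton--Jacobi equation, which is normalized so that the equation holds exactly.
\item For $k\ge1$, $\|\phi\|_k=\max_{1\le|\alpha|\le k}\|\partial^\alpha\phi\|_\infty$. If $\rho$ has zero mass, $\|\rho\|_{-k}=\sup\{\la\phi,\rho\ra:\|\phi\|_k\le1\}$.
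\item $K(\phi)$ is the least $K\ge0$ such that $\phi-K|x|^2/2$ is concave on $\mathbb R^d$. By periodicity, $\operatorname{osc}\phi+\|D\phi\|_\infty\le CK(\phi)$.
\item A \emph{field} is a continuous map $U:[-T,0)\times\Pc\to C^2(\T)/\mathbb R$. It is \emph{monotone} if $\la U(t,m)-U(t,m'),m-m'\ra\ge0$ for all $t,m,m'$.
\end{itemize}
The following assumptions are in force throughout.
\begin{itemize}
\item[(H1)] $H$ is smooth, $\Lambda^{-1}I\le D^2_{pp}H\le\Lambda I$, $|D^2_{xp}H|\le C$ and $|D^2_{xx}H|\le C(1+|p|)$.
\item[(H2)] $m\mapsto f(\cdot,m)$ is monotone, and continuous from $\Pc$ to $C^k(\T)$ for every $k$.
\item[(H3)] The operator $\Tc^*\phi(x)=\int\phi(y)\Tc(x,dy)$ satisfies $\|\Tc^*\phi\|_k\le C_k\|\phi\|_k$ for every $k$, and $K(\Tc^*\phi)\le CK(\phi)$.
\end{itemize}
Assumption (H3) holds for smooth maps, smooth kernels, convolutions, and finite mixtures of those. By (H1), $|D_xH|\le C(1+|p|)$, and the Lagrangian $L(x,v)=\sup_p(-p\cdot v-H(x,p))$ satisfies
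\begin{equation}\label{Lag}
\frac{|v|^2}{2\Lambda}-C(1+|v|)\le L(x,v)\le\frac{\Lambda|v|^2}2+C(1+|v|),\qquad|D_xL|\le C(1+|v|).
\end{equation}
Unless otherwise stated, constants depend only on $d,T,\sigma,\lambda,H,f,\Tc$.

\subsection{Preliminary results}
Between two jumps, the game is described by a system of the form
\begin{equation}\label{sys}
\begin{cases}
-\partial_su-\sigma\Delta u+H(x,Du)+\lambda u=F_s,\\
\partial_sm-\sigma\Delta m-\dv(mD_pH(x,Du))=0.
\end{cases}
\end{equation}
We call a solution smooth if $u$ and $F$ are continuous in time with values in every $C^k(\T)$.

\begin{Def}\label{defsol}
A field $U$ is \emph{driven by} a field $V$ if, for every $(t,\mu)$, there is a continuous curve $(m_s)_{t\le s<0}$ in $\Pc$, with $m_t=\mu$, such that $u_s=U(s,m_s)$ and $m_s$ solve \eqref{sys} with
\[
F_s=f(\cdot,m_s)+\lambda\Tc^*V(s,\Tc m_s).
\]
Such a pair $(u,m)$ is a \emph{characteristic} of $U$. A \emph{solution} of \eqref{ME} is a field driven by itself.
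\end{Def}
Notions of this kind are used in \cite{MZ,BLL23}. A classical solution of \eqref{ME} is a solution in this sense: Schauder's theorem provides the curve $m$, and the chain rule gives the equation for $u$.

Given two smooth solutions of \eqref{sys} with sources $F^1,F^2$, we write $w=u^1-u^2$ and $\rho=m^1-m^2$. The computation of Lasry and Lions \cite{LL} gives
\begin{equation}\label{LL}
\frac d{ds}\big(e^{-\lambda s}\la w_s,\rho_s\ra\big)=-e^{-\lambda s}\big(\Dc_s+\la F^1_s-F^2_s,\rho_s\ra\big),
\end{equation}
where $\Dc_s$ lies between $1/(2\Lambda)$ and $\Lambda/2$ times $\int|Dw_s|^2d(m^1_s+m^2_s)$.

\begin{Lemma}\label{semi}
Let $u$ be a smooth solution of the first equation of \eqref{sys} on $[t,S)$, with $K(F_s)\le\kappa/(S-s)$. Then $K(u_s)\le C(1+\sqrt\kappa)/(S-s)$, where $C$ does not depend on $\sigma$.
\end{Lemma}
\begin{proof}
Let $h(s)=K(u_s)$. At a point $x$ and a unit vector $e$ which maximize $\partial_{ee}u_s$, we have $D^2u\,e=he$, $D\partial_{ee}u=0$ and $\Delta\partial_{ee}u\le0$. We differentiate the equation twice and use (H1) and $|Du|\le Ch$. This gives, for almost every $s$,
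\begin{equation}\label{ode}
-h'\le-\frac{h^2}{2\Lambda}+C+K(F_s).
\end{equation}
For $S'<S$, the function $a/(S'-s)$ is a supersolution as soon as $a^2/(2\Lambda)\ge a+CT^2+\kappa T$. It is infinite at $S'$, so it dominates $h$. We then let $S'\to S$.
\end{proof}

The next regularizing effect requires no information at $t=0$.

\begin{Theorem}\label{reg}
Every solution $U$ of \eqref{ME} satisfies
\[
K(U(t,m))\le\frac C{|t|},
\]
with $C$ independent of $\sigma$. For $t_0<0$ and $k\ge1$, the field $U$ is bounded in $C^k$ on $[-T,t_0]\times\Pc$ by a constant independent of $U$. If $U$ is monotone, it has on this set a modulus of continuity, with values in $C^k$, which is independent of $U$.

The same holds, uniformly in $n$, for monotone fields $U^n$ such that $U^0=0$ and $U^n$ is driven by $U^{n-1}$.
\end{Theorem}
\begin{proof}
Let $U$ be driven by $V$, and suppose that both are bounded in $C^k$ on $[t,t+\delta]\times\Pc$. Along a characteristic, $\partial_su+\sigma\Delta u$ is bounded in $C^{k-1}$. The smoothing of the heat semigroup bounds $u$ in $C^{k+1/2}$ on a shorter interval, and a second application bounds $u_t$ in $C^{k+1}$. By induction on $k$, all the characteristics in the statement are smooth, and all the $C^k$ bounds follow from a $C^1$ bound. The equation then bounds $\partial_su$ in every $C^k$.

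For $S<0$, let $y(U)=\sup_{t<S,\,m}(S-t)K(U(t,m))$, which is finite. By (H3) and Lemma \ref{semi}, $y(U)\le C(1+\sqrt{y(V)})$. This bounds $y(U)$ when $V=U$, and it bounds the sequence $y(U^n)$. We then let $S\to0$.

Assume now that $U$ and $V$ are monotone. Take two characteristics issued from $(t,\mu^1)$ and $(t,\mu^2)$, with $t\le t_0$, and let $\delta<|t_0|/2$. By \eqref{LL}, $\int_t^{t+\delta}\Dc_sds\le CW_1(\mu^1,\mu^2)$. Since the drift is bounded, $m^1_s\ge c_\delta>0$ on $[t+\delta/2,t+\delta]$. Hence $\|Dw_s\|_{L^2}^2\le C_\delta W_1(\mu^1,\mu^2)$ for some $s$ in this interval, and
\[
\|Dw_t\|_{L^2}\le C\delta+C_\delta W_1(\mu^1,\mu^2)^{1/2}.
\]
Interpolation gives a modulus of continuity in $m$. A modulus in $t$ follows from the identity $U(s,\mu)-U(t,\mu)=U(s,\mu)-U(s,m_s)+u_s-u_t$.
\end{proof}

\section{Planning problem master equation on the torus}
\subsection{Statement of the problem}
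Fix $\nu\in\Pc$. We express the constraint as a condition on the field alone. Proposition \ref{traj} shows that it means exactly that the target is reached.

\begin{Def}\label{defpp}
A solution $U$ of \eqref{ME} solves the planning problem with target $\nu$ if, for every $m\ne\nu$,
\[
\liminf_{t\to0,\ m'\to m}\ |t|\,\la U(t,m'),m'-\nu\ra>0.
\]
\end{Def}

\begin{Rem}
The condition of \cite{BLL21} would only ask that $m=\nu$ whenever $(m_n,U(t_n,m_n))$ converges to some $(m,\phi)$ with $t_n\to0$. This is not enough here. Take $H=|p|^2/2$, $f=0$, $\lambda=0$, and let $G$ be the heat kernel of the torus. For every point $a$, the field $-2\sigma\log G(\sigma|t|,x-a)$ solves \eqref{ME}. Its oscillation tends to infinity, so it satisfies that condition for every $\nu$.
\end{Rem}

\subsection{Properties of the characteristics near the final time}
A smooth solution of \eqref{sys} on $[t,0)$ is \emph{admissible} if $K(u_s)+K(F_s)\le\kappa/|s|$. The characteristics in Theorem \ref{reg} are admissible, with a fixed $\kappa$. From now on constants may depend on $\kappa$, and we write $C_t$ when they also depend on $t$.

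We set $b=-D_pH(x,Du)$ and consider, lifted to $\mathbb R^d$, the diffusion
\[
dX_s=b(s,X_s)ds+\sqrt{2\sigma}\,dB_s,\qquad X_t\sim m_t.
\]
Then $X_s\sim m_s$. We write $p_s=Du(s,X_s)$. The Hessian estimate below is in the spirit of the adjoint method of Evans \cite{Evans}.

\begin{Lemma}\label{mom}
Let $(u,m)$ be admissible. Then $X_s$ has a limit $X_0$ as $s\to0$, and
\begin{equation}\label{decay}
\|p_s\|_{L^2}\le C\big(|t|^{-1}+|s|^{-1/2}\big),\qquad\|X_s-X_0\|_{L^2}\le C\Big(\frac st+|s|^{1/2}\Big)\le C\Big(\frac st\Big)^{1/2},
\end{equation}
uniformly in $\sigma\in(0,1]$. If moreover $m_t\le M$, then
\begin{equation}\label{hess}
\E\int_t^s|D^2u(r,X_r)|^2dr+\|p_s-p_t\|_{L^2}^2\le\frac{C_M}{|s|}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $q(s)=\E\Delta u(s,X_s)$, so that $q(s)\le d\kappa/|s|$. Taking the Laplacian of the equation and using It\^o's formula, we get
\begin{equation}\label{ric}
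q'(s)\ge\frac1{2\Lambda}\E|D^2u(s,X_s)|^2-\frac C{|s|}\ge\frac{q(s)^2}{2\Lambda d}-\frac C{|s|}.
\end{equation}
Comparison with $-a/(s-t)$ on $(t,t/2]$, for $a$ large, gives $q(t/2)\ge-C/|t|$. Integrating \eqref{ric}, we obtain $\E\int_{t/2}^s|D^2u|^2dr\le C/|s|$. Next,
\[
dp_s=(D_xH+\lambda p_s-DF_s)\,ds+\sqrt{2\sigma}\,D^2u\,dB_s,
\]
and the drift is bounded by $C/|s|$. Hence $\|p_s-p_{t/2}\|_{L^2}\le C|s|^{-1/2}$ for $s\ge t/2$. Since $|p_s|\le C/|t|$ for $s\le t/2$, the first bound in \eqref{decay} follows. The second one follows from $|b|\le C(1+|Du|)$.

The function $d\kappa/|t|-\Delta u_t$ is nonnegative and has integral $d\kappa/|t|$. So if $m_t\le M$, then $q(t)\ge-Md\kappa/|t|$, and we can integrate from $t$ instead of $t/2$.
\end{proof}

The next lemma is the key to uniqueness. Its proof uses the classical expression of the relative entropy of two diffusions in terms of their drifts, see \cite{Fol}.

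\begin{Lemma}\label{tail}
Let $(u,m)$ be admissible and let $\zeta$ be a Borel function on $[t,0)\times\T$. If $\zeta(s,X_s)$ converges in probability to $Y$ as $s\to0$, then $Y=g(X_0)$ almost surely, for some Borel function $g$ on $\T$.
\end{Lemma}
\begin{proof}
Composing with $\arctan$, we may assume that $\zeta$ is bounded. Fix $R>1$, take $s>t/2$ and a vector $z$ with $|z|\le R|s|^{1/2}$. For $r\in[2s,s]$, set
\[
\tilde X_r=X_r+\frac{r-2s}{|s|}z,\qquad\tilde p_r=Du(r,\tilde X_r).
\]
By It\^o's formula, the drift of $u(r,\tilde X_r)-u(r,X_r)$ is
\[
H(\tilde X,\tilde p)-H(X,p)-D_pH(X,p)\cdot(\tilde p-p)+\frac z{|s|}\cdot\tilde p+(\lambda u-F)(\tilde X)-(\lambda u-F)(X).
\]
It is at least
\[
\frac{|\tilde p-p|^2}{2\Lambda}-\frac{|z|}{|s|}\big(|\tilde p-p|+|p|+C\big).
\]
This process vanishes at time $2s$. At time $s$ it is at most $|z||p_s|+C|z|^2/|s|$, by semiconcavity. Using \eqref{decay} and Young's inequality, we get $\E\int_{2s}^s|\tilde p_r-p_r|^2dr\le C_{t,R}$.

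The processes $\tilde X$ and $X$ agree at time $2s$. The relative entropy of the law of $\tilde X$ with respect to that of $X$, on $[2s,s]$, is therefore
\[
\frac1{4\sigma}\E\int_{2s}^s\Big|\frac z{|s|}+b(r,X_r)-b(r,\tilde X_r)\Big|^2dr\le C_{t,R}.
\]
Consequently, an event of probability $\varepsilon$ for $X$ has probability at most $(C_{t,R}+\log2)/\log(1/\varepsilon)$ for $\tilde X$. Now $\zeta(s,X_s)-\zeta(2s,X_{2s})\to0$ in probability. So the same is true for $\tilde X$, uniformly in $z$, and
\begin{equation}\label{shift}
\sup_{|z|\le R|s|^{1/2}}\E|\zeta(s,X_s+z)-Y|\longrightarrow0.
\end{equation}
Let $\bar\zeta_s(x)$ be the average of $\zeta(s,\cdot)$ on the ball of center $x$ and radius $|s|^{1/2}$. On the event $|X_0-X_s|\le(R-1)|s|^{1/2}$, the quantity $|\bar\zeta_s(X_0)-Y|$ is at most $R^d$ times the average of $|\zeta(s,X_s+z)-Y|$ over $|z|\le R|s|^{1/2}$. By \eqref{decay}, the complementary event has probability at most $C_t/(R-1)^2$. Since $R$ is arbitrary, \eqref{shift} shows that $\bar\zeta_s(X_0)\to Y$ in probability.
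\end{proof}

\begin{Prop}\label{noterm}
Let $(u^1,m^1)$ and $(u^2,m^2)$ be admissible on $[t,0)$, with $m^1_s\to\nu$ and $m^2_s\to\nu$ as $s\to0$. Then
\[
e^{-\lambda t}\la w_t,\rho_t\ra=\int_t^0e^{-\lambda s}\big(\Dc_s+\la F^1_s-F^2_s,\rho_s\ra\big)ds,\qquad\int_t^0|\la F^1_s-F^2_s,\rho_s\ra|\,ds\le C,
\]
where $C$ depends neither on $t$ nor on the initial measures.
\end{Prop}
\begin{proof}
Write $\Phi=F^1-F^2$ and $\delta_s=W_2(m^1_s,m^2_s)$. By \eqref{decay}, $\delta_s\le C(s/t)^{1/2}$. As $\|\Phi_s\|_1\le C/|s|$, the second claim follows. For the first one, we have to prove that $\la w_s,\rho_s\ra\to0$.

Using semiconcavity along an optimal coupling of $m^1_s$ and $m^2_s$, we find
\begin{equation}\label{crit}
-\la w_s,\rho_s\ra=\la u^1_s,m^2_s-m^1_s\ra+\la u^2_s,m^1_s-m^2_s\ra\le\big(\|p^1_s\|_{L^2}+\|p^2_s\|_{L^2}\big)\delta_s+\frac{\kappa\delta_s^2}{|s|}.
\end{equation}
The right hand side is at most $C_t$. Hence $\int_t^0\Dc_sds<\infty$, by \eqref{LL}.

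Let $P^1,P^2$ be the laws of the two diffusions on $[t/2,0]$, viewed on the torus, and let $X$ be the canonical process. The measures $m^i_{t/2}$ have smooth positive densities and $\Dc$ is integrable. So $P^2$ has finite entropy with respect to $P^1$, and $P^2\ll P^1$. Define
\[
\zeta(s,x)=e^{-\lambda s}w_s(x)+\int_{t/2}^se^{-\lambda r}\Phi_r(x)\,dr.
\]
Under $P^i$, the process $e^{-\lambda s}w_s(X_s)+\int_{t/2}^se^{-\lambda r}\Phi_r(X_r)dr$ has a drift and a rate of quadratic variation both bounded by $C|Dw_s(X_s)|^2$. It therefore converges in $L^1(P^i)$. Its difference with $\zeta(s,X_s)$ is
\[
\int_{t/2}^se^{-\lambda r}\big(\Phi_r(X_s)-\Phi_r(X_r)\big)dr.
\]
This also converges in $L^1(P^i)$, because $\|\Phi_r\|_1\le C/|r|$ and the expected distance between $X_r$ and $X_0$ is at most $C_t|r|^{1/2}$.

Thus $\zeta(s,X_s)$ converges in $L^1(P^1)$ and in $L^1(P^2)$. By Lemma \ref{tail}, the first limit is of the form $g(X_0)$. Since $P^2\ll P^1$, the second limit is $g(X_0)$ too. Both laws give $X_0$ the distribution $\nu$, so $\la\zeta(s,\cdot),\rho_s\ra\to0$. Finally, the integral term in $\zeta$ contributes at most $C_t|s|^{1/2}\log(t/s)$ to this pairing.
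\end{proof}

\subsection{Links with the induced trajectories}
We need one more elementary inequality. Let $(u,m)$ be a smooth solution of \eqref{sys} and $\tilde\nu$ a smooth positive density. Then
\begin{align*}
\frac d{ds}\la u,m\ra&=\la H-D_pH\cdot Du+\lambda u-F,m\ra\le C+\la\lambda u-F,m\ra,\\
\frac d{ds}\la u,\tilde\nu\ra&=\int(\sigma Du\cdot D\tilde\nu+H\tilde\nu)\,dx+\la\lambda u-F,\tilde\nu\ra\ge-C_{\tilde\nu}+\la\lambda u-F,\tilde\nu\ra,
\end{align*}
by the convexity and the quadratic growth of $H$. Therefore
\begin{equation}\label{attain}
\la u_s,m_s-\tilde\nu\ra\le CK(u_t)+C_{\tilde\nu}+C\int_t^s\big(K(u_r)+K(F_r)\big)dr.
\end{equation}

\begin{Prop}\label{traj}
For a solution $U$ of \eqref{ME}, the following are equivalent.
\begin{itemize}
\item[(i)] $U$ solves the planning problem with target $\nu$.
\item[(ii)] Along every characteristic, $m_s\to\nu$ as $s\to0$.
\item[(iii)] From every $(t,\mu)$ starts a characteristic along which $m_s\to\nu$.
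\item[(iv)] For all $t$ and all $\mu,\mu'\in\Pc$,
\[
|t|\,\la U(t,\mu),\mu-\mu'\ra\ge\frac1{2\Lambda}W_2^2(\mu,\nu)-\frac\Lambda2W_2^2(\mu',\nu)-C|t|^{1/2}.
\]
\end{itemize}
\end{Prop}
\begin{proof}
Assume (i). Along a characteristic, $m_s$ has a limit $m_0$ by Lemma \ref{mom}. By \eqref{attain} and Theorem \ref{reg},
\[
\limsup_{s\to0}|s|\la u_s,m_s-\nu\ra\le CW_1(\tilde\nu,\nu)
\]
for every smooth positive $\tilde\nu$. The left hand side is thus nonpositive, and $m_0=\nu$. This proves (ii). The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are immediate.

Assume (iii). It is enough to prove (iv) for $|t|\le1/4$. Let $\theta=|t|^{1/2}$, $s=\theta t$ and $h=s-t$, and follow a characteristic from $(t,\mu)$ which reaches $\nu$. By \eqref{decay}, $W_2(m_s,\nu)\le C\theta$.

Take a pair $(Y_t,\xi)$, independent of $B$, such that $Y_t\sim\mu'$, $Y_t+\xi\sim m_s$ and $\E|\xi|^2=W_2^2(\mu',m_s)$. Let $dY_r=h^{-1}\xi\,dr+\sqrt{2\sigma}\,dB_r$. It\^o's formula gives
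\begin{align*}
\la u_t,\mu\ra&=\E\int_t^s\big(L(X,b)+(F-\lambda u)(X)\big)dr+\la u_s,m_s\ra,\\
\la u_t,\mu'\ra&\le\E\int_t^s\big(L(Y,\xi/h)+(F-\lambda u)(Y)\big)dr+\E u_s(Y_s).
\end{align*}
On $[t,s]$, both $|b|$ and the oscillation of $F-\lambda u$ are at most $C/|s|$. By semiconcavity, $\E u_s(Y_s)\le\la u_s,m_s\ra+C/\theta$. By Jensen's inequality, $h\,\E\int_t^s|b|^2dr\ge(W_2(\mu,m_s)-C\theta)_+^2$. Subtracting the two lines and using \eqref{Lag}, we get
\[
h\la u_t,\mu-\mu'\ra\ge\frac1{2\Lambda}W_2^2(\mu,m_s)-\frac\Lambda2W_2^2(\mu',m_s)-C\theta.
\]
Since $h=(1-\theta)|t|$ and $|t|\operatorname{osc}u_t\le C$, this implies (iv).
\end{proof}

\begin{Rem}
In the game, the population follows a characteristic between two jumps and restarts from $\Tc m$ at each jump. Almost surely there are finitely many jumps, and none at time $0$. By (ii), the target is reached almost surely.

If $H=|p|^2/2+a(x)\cdot p+V(x)$, we can take $\Lambda=1$. Then (iv) says that $|t|U(t)$ converges, in the sense of graphs, to the subdifferential of $\frac12W_2^2(\cdot,\nu)$. This subdifferential consists of the Kantorovich potentials toward $\nu$, see \cite[Chapter 7]{San}.
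\end{Rem}

\subsection{The limit master equation}
Let $\Gamma$ be a smooth even function with positive Fourier coefficients. We set $|\rho|_\Gamma^2=\la\Gamma*\rho,\rho\ra$ and use the monotone penalizations
\[
g_n(\cdot,m)=n\,\Gamma*(m-\nu).
\]
We define monotone fields $U^n$, continuous up to $t=0$ with values in every $C^k$, starting from $U^0=0$. Given $U^{n-1}$, consider \eqref{sys} with
\[
F_s=f(\cdot,m_s)+\lambda\Tc^*U^{n-1}(s,\Tc m_s),\qquad m_t=\mu,\qquad u_0=g_n(\cdot,m_0).
\]
This is a standard mean field game with smooth monotone costs \cite{LL}. It has a solution by Schauder's theorem, which is unique by \eqref{LL}. We set $U^n(t,\mu)=u_t$. Uniqueness implies that $U^n$ is continuous and driven by $U^{n-1}$, and \eqref{LL} shows that it is monotone.

\begin{Theorem}\label{main}
Under (H1)--(H3), for every $\nu\in\Pc$, the planning problem with target $\nu$ has a unique solution $U$. It is monotone, and exactly one characteristic starts from each $(t,\mu)$.

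The fields $U^n$ converge to $U$ in every $C^k$, locally uniformly on $[-T,0)\times\Pc$. So does any sequence $\hat U^n$ of solutions of \eqref{ME} which are continuous up to $t=0$ and satisfy $\hat U^n(0)=g_n$.
\end{Theorem}
\begin{proof}
\emph{Step 1: comparison.} Call \emph{chain} a sequence of fields $(V^i)_{i\ge0}$ with the following property. Each $V^i$ is driven by $V^{i+1}$, through characteristics which reach $\nu$ and are admissible with a common $\kappa$. By Theorem \ref{reg} and Proposition \ref{traj}, a solution of the planning problem defines a constant chain.

Given two chains $(V^i)$ and $(\tilde V^i)$, let
\[
N_i(t)=\sup_{\mu,\mu'}\la V^i(t,\mu)-\tilde V^i(t,\mu'),\mu'-\mu\ra\ge0.
\]
Proposition \ref{noterm} gives $N_i(t)\le C$ for all $i$ and $t$. As $f$ is monotone and $\la\Tc^*\phi,\rho\ra=\la\phi,\Tc\rho\ra$, it also gives
\begin{equation}\label{gron}
N_i(t)\le\lambda\int_t^0N_{i+1}(s)\,ds.
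\end{equation}
Hence $N_0(t)\le C(\lambda|t|)^j/j!$ for every $j$, and $N_0=0$.

Take $\mu'=\mu+\theta(\eta-\mu)$ with $\eta\in\Pc$, and let $\theta\to0$. We get $\la V^0(t,\mu)-\tilde V^0(t,\mu),\eta-\mu\ra\le0$ for all $\eta$. If $\mu$ has full support, this forces $V^0(t,\mu)-\tilde V^0(t,\mu)$ to be constant in $x$. By continuity, $V^0=\tilde V^0$.

This proves that a solution of the planning problem is unique and monotone. For two of its characteristics with the same starting point, Proposition \ref{noterm} now gives $\Dc=0$, so they coincide. Comparing a chain with its shift, we also see that every chain is constant.

\emph{Step 2: the target is reached.} By \eqref{ode} and induction on $n$, $K(U^n(t,m))\le Cn$. Together with Theorem \ref{reg}, this gives $K(U^n(t,m))\le C\min(n,1/|t|)$. Along a characteristic of $U^n$, \eqref{attain} therefore yields
\[
n|m_0-\nu|_\Gamma^2=\la u_0,m_0-\nu\ra\le\frac C{|t|}+C_{\tilde\nu}+C\log(n+1)+CnW_1(\tilde\nu,\nu).
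\]
We divide by $n$, let $n\to\infty$, and then let $\tilde\nu\to\nu$. This shows that $m_0\to\nu$ as $n\to\infty$. Moreover $W_2(m_s,m_0)\le C(s/t)^{1/2}$ uniformly in $n$, by \eqref{decay}.

\emph{Step 3: passage to the limit.} By Theorem \ref{reg}, every subsequence has a further subsequence $n_j$ such that, for each $i$, $U^{n_j-i}$ converges locally uniformly in every $C^k$ to a field $V^i$. The characteristics issued from a given point converge along subsequences, and their limits reach $\nu$ by Step 2. So $(V^i)$ is a chain, and it is constant by Step 1. By Proposition \ref{traj}, $V^0$ solves the planning problem. Uniqueness gives the convergence of the whole sequence.

Finally, compare $\hat U^n$ with itself. Since $g_n$ is monotone, \eqref{LL} gives \eqref{gron} with a bounded function $N$ independent of $i$. Hence $\hat U^n$ is monotone. Steps 2 and 3 then apply to $\hat U^n$, with Gronwall's lemma in place of the induction on $n$.
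\end{proof}

\section{Classical regularity of the solution}
\subsection{Statement of the result}
Consider linear operators $Q$, from distributions of zero mass to functions modulo constants, for which all the norms
\[
\|Q\|_k=\sup\{\|Q\rho\|_k:\|\rho\|_{-k}\le1\}
\]
are finite. These are the operators with a smooth kernel. A set bounded for all these norms is relatively compact for each of them.

A field $V$ is \emph{of class $C^1$ in $m$} if there are such operators $V'(t,m)$, continuous in $(t,m)$ for each norm, with
\[
V(t,m')-V(t,m)=\int_0^1V'\big(t,m+\theta(m'-m)\big)(m'-m)\,d\theta.
\]
The kernel of $V'$ is the flat derivative $\delta V/\delta m$ of \cite{CDLL}, and its gradient in the last variable is $D_mV$. If $V$ is monotone, then $V'$ is nonnegative: $\la V'\rho,\rho\ra\ge0$. In this section we assume:
\begin{itemize}
\item[(H4)] $f$ is of class $C^1$ in $m$, and $\Tc(x,dy)$ has a smooth positive density on $\T\times\T$.
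\end{itemize}
When $\lambda=0$ the kernel plays no role, and only the assumption on $f$ remains.

\begin{Theorem}\label{classical}
Under (H1)--(H4), the solution $U$ of the planning problem is of class $C^1$ in $t$ and in $m$. It satisfies \eqref{ME} at every point of $[-T,0)\times\T\times\Pc$. For all $m,m'\in\Pc_M$,
\[
\|D_xU(t,m)-D_xU(t,m')\|_{L^1}\le\frac{C_M}{|t|}\|m-m'\|_\infty.
\]
\end{Theorem}

\subsection{The linearized system}
Along an admissible pair $(u,m)$, consider
\begin{equation}\label{linsys}
\begin{cases}
-\partial_sv-\sigma\Delta v-b\cdot Dv+\lambda v=G_s:=\Ac_s\rho_s+R_s,\\
\partial_s\rho-\sigma\Delta\rho+\dv(b\rho)-\dv(mD^2_{pp}H\,Dv)=0.
\end{cases}
\end{equation}
Here the operators $\Ac_s$ and the functions $R_s$ are measurable in time and locally bounded in every norm, $v$ is smooth in $x$, and $\rho$ has zero mass. Then
\begin{equation}\label{energy}
\frac d{ds}\big(e^{-\lambda s}\la v_s,\rho_s\ra\big)=-e^{-\lambda s}\Big(\int D^2_{pp}H\,Dv\cdot Dv\,dm_s+\la G_s,\rho_s\ra\Big).
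\end{equation}
We write $\Ec^2=\int_t^0\int|Dv_s|^2dm_s\,ds$.

\begin{Lemma}\label{lin}
Assume that $m_t\in\Pc_M$, that $\rho_t$ is a bounded function and that $\Ec<\infty$. Set $y=\|\rho_t\|_\infty+|t|^{1/2}\Ec$. The following hold, with constants which depend on $M$ but not on $\Ac$, $R$ or $t$.
\begin{itemize}
\item[(a)] $\rho_s$ has a limit $\rho_0$, and $\|\rho_s-\rho_0\|_{-2}\le C(s/t)^{1/2}y$.
\item[(b)] For $0<\theta\le1/2$,
\[
\|Dv_t\|_{L^1}\le C(\theta|t|)^{-1/2}\Ec+C\int_t^{t+\theta|t|}\|G_s\|_1ds.
\]
\item[(c)] If $\rho_0=0$ and $\int_t^0\|G_s\|_1ds<\infty$, then $\la v_s,\rho_s\ra\to0$.
\end{itemize}
\end{Lemma}
\begin{proof}
The martingale
\[
Z_s=\frac{\rho_t(X_t)}{m_t(X_t)}-\frac1{\sqrt{2\sigma}}\int_t^s(D^2_{pp}H\,Dv)(r,X_r)\cdot dB_r
\]
has a limit $Z_0$, with $\|Z_0\|_{L^2}\le C(\|\rho_t\|_\infty+\Ec)$. By It\^o's formula, the signed measure $\phi\mapsto\E[Z_s\phi(X_s)]$ solves the second equation of \eqref{linsys}. By uniqueness for this linear equation,
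\begin{equation}\label{rep}
\la\phi,\rho_s\ra=\E[Z_0\phi(X_s)].
\end{equation}
This formula also defines the limit $\rho_0$.

(a) We compare $X$ with the straight line $\bar X_s=X_t+(s-t)b(t,X_t)$. Let $e_s=X_s-\bar X_s$. Since $|b(r,X_r)-b(t,X_t)|\le C(1+|p_r-p_t|)$, estimate \eqref{hess} gives
\[
\|e_0-e_s\|_{L^2}\le C|s|^{1/2},\qquad\|e_s\|_{L^2}\le C|t|^{1/2}.
\]
Moreover $|\bar X_s-\bar X_0|\le Cs/t$. For $\|\phi\|_2\le1$, write
\[
\phi(X_s)-\phi(X_0)=\big(\phi(\bar X_s)-\phi(\bar X_0)\big)+J,\qquad|J|\le C|e_0-e_s|+C\frac st|e_s|.
\]
The first term is a function of $X_t$, bounded by $Cs/t$, so in \eqref{rep} it only sees $Z_t$. The second one satisfies $\|J\|_{L^2}\le C|s|^{1/2}$. Therefore
\[
|\la\phi,\rho_s-\rho_0\ra|\le C\frac st\|\rho_t\|_\infty+C|s|^{1/2}(\|\rho_t\|_\infty+\Ec)\le C\Big(\frac st\Big)^{1/2}y.
\]

(b) Let $Y_s=Dv(s,X_s)$. Differentiating the first equation, we see that the drift of $Y$ is bounded by $C(1+|D^2u|)|Y|+|DG|$. Multiply $Y$ by the affine function of time equal to $1$ at $t$ and to $0$ at $t+\theta|t|$, and condition on $X_t$. This gives
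\[
\E|Y_t|\le\E\int_t^{t+\theta|t|}\Big(\Big(\frac1{\theta|t|}+C+C|D^2u|\Big)|Y_s|+|DG_s|\Big)ds.
\]
We conclude by the Cauchy--Schwarz inequality, \eqref{hess} and $m_t\ge1/M$.

(c) The process $e^{-\lambda s}v_s(X_s)+\int_t^se^{-\lambda r}G_r(X_r)dr$ is a martingale bounded in $L^2$. So $v_s(X_s)$ converges in $L^2$, and its limit is of the form $g(X_0)$ by Lemma \ref{tail}. Since $\rho_0=0$, the conditional expectation of $Z_0$ given the point $X_0\in\T$ vanishes. By \eqref{rep}, $\la v_s,\rho_s\ra\to\E[Z_0g(X_0)]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{classical}}
Take any $M$ large enough for $\Tc\Pc\subset\Pc_M$ to hold. For an operator $Q$, set
\[
|Q|=\sup\{\|D(Q\xi)\|_{L^1}:\|\xi\|_\infty\le1,\ \textstyle\int\xi=0\}.
\]
Since $\Tc$ has a smooth density,
\begin{equation}\label{smooth}
\|\Tc^*Q\Tc\|_k\le C_k|Q|\quad\text{for every }k.
\end{equation}

\emph{Step 1: each $U^n$ is of class $C^1$ in $m$.} This is the argument of \cite[Chapter 3]{CDLL}, and the constants in this step depend on $n$. Assume that the claim holds for $U^{n-1}$, up to $t=0$. For two characteristics of $U^n$ issued at time $t$, the differences $w$ and $\rho$ solve linear parabolic equations with smooth coefficients. These equations, the second one used by duality, and \eqref{LL} give
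\begin{gather*}
\sup_s\|w_s\|_k\le C\sup_s\|\rho_s\|_{-k},\qquad\sup_s\|\rho_s\|_{-k}\le C\|\rho_t\|_{-k}+C\Big(\int_t^0\Dc\Big)^{1/2},\\
\int_t^0\Dc\le C\|w_t\|_k\|\rho_t\|_{-k}.
\end{gather*}
Hence $w$ and $\rho$ are bounded, in these norms, by $C\|\rho_t\|_{-k}$. Difference quotients in a direction $\mu'-\mu$ are thus relatively compact. Their limits solve \eqref{linsys} with
\begin{equation}\label{linpen}
R=0,\qquad\Ac_s=f'(m_s)+\lambda\Tc^*(U^{n-1})'(s,\Tc m_s)\Tc\ge0,\qquad v_0=n\Gamma*\rho_0.
\end{equation}
By \eqref{energy}, this linear problem has at most one solution for a given $\rho_t$, and
\begin{equation}\label{en2}
\Ec^2+n|\rho_0|^2_\Gamma\le C\la v_t,\rho_t\ra,
\end{equation}
where this last constant does not depend on $n$. Solutions of the linear problem obey the same bounds as $w$ and $\rho$. So $v_t$ depends linearly on $\rho_t$ and, by uniqueness and compactness, continuously on $(t,\mu)$. This proves the claim, with $(U^n)'(t,\mu)\rho_t=v_t$.

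\emph{Step 2: a uniform bound on $\Pc_M$.} Let
\[
A_n=\sup\{|t|\,|(U^n)'(t,\mu)|:t<0,\ \mu\in\Pc_M\},\qquad\beta=(1+A_{n-1})^{1/3}.
\]
By \eqref{smooth}, the operators in \eqref{linpen} satisfy $\|\Ac_s\|_2\le C\beta^3/|s|$. Take $\mu\in\Pc_M$ and $\|\rho_t\|_\infty\le1$. Lemma \ref{lin}(a), used at times $t$ and $s$, gives $\|\rho_s\|_{-2}\le Cy$. Then (b), with $\theta=1/(2\beta^2)$, gives
\[
\|Dv_t\|_{L^1}\le C\frac{\beta y}{|t|}+C\theta\beta^3y\le C\frac{\beta y}{|t|}.
\]
By \eqref{en2} and Poincar\'e's inequality, $\Ec^2\le C\|Dv_t\|_{L^1}$. Hence $y^2\le2+C\beta y$, so that $y\le C\beta$ and
\[
A_n\le C(1+A_{n-1})^{2/3}.
\]
The sequence $(A_n)$ is therefore bounded, and $\|\Ac_s\|_k\le C_k/|s|$ uniformly in $n$.

\emph{Step 3: local bounds on $\Pc$.} Let $\mu$ be arbitrary. In this step the constants are independent of $n$ and $\mu$, and locally uniform in $t,s<0$. By duality, $\|\rho_s\|_{-k}\le C(\|\rho_t\|_{-k}+\Ec)$. Since $m$ is bounded from below on $[3t/4,t/2]$, there is a time $s$ in this interval with $\|Dv_s\|_{L^2}\le C\Ec$. The smoothing effect of the first equation of \eqref{linsys}, from $s$ down to $t$, gives $\|v_t\|_k\le C(\|\rho_t\|_{-k}+\Ec)$. With \eqref{en2}, we obtain
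\begin{equation}\label{loc}
\|v_t\|_k+\Ec+\sqrt n\,|\rho_0|_\Gamma\le C\|\rho_t\|_{-k}.
\end{equation}
In particular the operators $(U^n)'(t,\mu)$ are locally bounded in every norm. Let $\Sigma(t,\mu)$ be the set of all limits of sequences $(U^{n_j})'(t_j,\mu_j)$ with $n_j\to\infty$ and $(t_j,\mu_j)\to(t,\mu)$. It is nonempty, and $\Sigma$ has a closed graph. We are going to show that $\Sigma$ is single-valued.

\emph{Step 4: the limit linear problems.} Let $Q\in\Sigma(t,\mu)$ and let $\xi$ be a bounded function of zero mean. Consider the solutions $(v^j,\rho^j)$ of \eqref{linsys}, \eqref{linpen} with initial value $\xi$, along a sequence defining $Q$. By Theorem \ref{main}, the underlying characteristics converge to the characteristic $(u,m)$ of $U$ issued from $(t,\mu)$.

Along a subsequence, $(v^j,\rho^j)$ converges locally uniformly in time by Step 3, and the operators $\Ac^j$ converge weakly in time. The limit $(v,\rho)$ solves \eqref{linsys} with $R=0$, $\rho_t=\xi$, $v_t=Q\xi$ and $\Ec<\infty$. By Mazur's lemma,
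\[
\Ac_s=f'(m_s)+\lambda\Tc^*Q_s\Tc,\qquad Q_s\in\overline{\operatorname{co}}\,\Sigma(s,\Tc m_s),
\]
for almost every $s$. In particular $\Ac_s\ge0$, and $\|\Ac_s\|_k\le C_k/|s|$.

At time $t/2$, parabolic regularity bounds $m^j$, $1/m^j$ and $\rho^j$ uniformly in $j$. Lemma \ref{lin}(a), applied from that time, gives $\|\rho^j_s-\rho^j_0\|_{-2}\le C_t|s|^{1/2}$. By \eqref{loc}, the Fourier coefficients of $\rho^j_0$ tend to zero. Hence
\[
\|\rho_s\|_{-2}\le C_t|s|^{1/2},\qquad\int_t^0\|\Ac_s\rho_s\|_1ds<\infty.
\]
Lemma \ref{lin}(c) thus applies, from time $t/2$, to $(v,\rho)$ and to the difference of two such limits. For both, \eqref{energy} can be integrated up to time $0$ with no boundary term there.

If $\mu\in\Pc_M$ and $\|\xi\|_\infty\le1$, the computation of Step 2 can now be repeated for $(v,\rho)$. It gives $y\le C$, and so
\begin{equation}\label{limb}
|Q|\le\frac C{|t|},\qquad\|\rho_s\|_{-2}\le C\Big(\frac st\Big)^{1/2}.
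\end{equation}

\emph{Step 5: $\Sigma$ is single-valued.} Let
\[
\omega(t)=\sup\{|Q-\tilde Q|:Q,\tilde Q\in\Sigma(t,\mu),\ \mu\in\Pc_M\}.
\]
This function is upper semicontinuous, and $|t|\omega(t)$ is bounded by \eqref{limb}. Take $\mu\in\Pc_M$, $Q,\tilde Q\in\Sigma(t,\mu)$ and $\|\xi\|_\infty\le1$. Let $(v,\rho)$ and $(\tilde v,\tilde\rho)$ be given by Step 4. Their difference $(\bar v,\bar\rho)$ solves \eqref{linsys} with the operators $\Ac$, with $\bar\rho_t=0$, and with $R=(\Ac-\tilde\Ac)\tilde\rho$. By \eqref{smooth}, \eqref{limb} and Lemma \ref{lin}(a),
\[
\|R_s\|_2\le C\omega(s)\Big(\frac st\Big)^{1/2},\qquad\|\bar\rho_s\|_{-2}\le C|s|^{1/2}\bar\Ec.
\]
Set $I(t)=\int_t^0|s|\omega(s)ds$. Since $\Ac\ge0$, \eqref{energy} gives
\[
\bar\Ec^2\le C\int_t^0\|R_s\|_2\|\bar\rho_s\|_{-2}\,ds\le C|t|^{-1/2}I(t)\,\bar\Ec.
\]
Lemma \ref{lin}(b), with $\theta=1/2$, then yields $\|D\bar v_t\|_{L^1}\le CI(t)/|t|$. In other words,
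\[
|t|\omega(t)\le C\int_t^0|s|\omega(s)\,ds,
\]
and $\omega=0$ by Gronwall's lemma.

Now let $\mu\in\Pc$ be arbitrary and let $Q,\tilde Q\in\Sigma(t,\mu)$. Since $\omega=0$, we have $\Ac=\tilde\Ac$, and so $R=0$. Then \eqref{energy} gives $\bar\Ec=0$. As $m_s$ is positive for $s>t$, we get $D\bar v=0$. Hence $Q\xi=\tilde Q\xi$ for all $\xi$, and $Q=\tilde Q$.

\emph{Step 6: conclusion.} The operators $(U^n)'$ converge locally uniformly to a continuous limit. So $U$ is of class $C^1$ in $m$, and \eqref{limb} gives the Lipschitz estimate. Along the characteristic issued from $(t,\mu)$, write
\[
U(t+h,\mu)-U(t,\mu)=(u_{t+h}-u_t)-\big(U(t+h,m_{t+h})-U(t+h,\mu)\big).
\]
After division by $h\to0^+$, the right hand side converges to
\[
\partial_su_t-U'(t,\mu)\big[\sigma\Delta\mu+\dv\big(\mu D_pH(\cdot,D_xU(t,\mu))\big)\big].
\]
By \eqref{sys}, this limit is continuous in $(t,\mu)$, and its equality with $\partial_tU$ is precisely \eqref{ME}. \qed

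\section{The case of generalized optimal transport}
\subsection{Main differences with the previous case}
We now take $\sigma=0$ and assume only (H1)--(H3). When $f=0$, this is an optimal transport problem in which the mass is displaced by $\Tc$ at random times. Kantorovich potentials are not unique in general, so the solution has to be set-valued. The convex hull below allows the continuation of the game after a jump to be drawn at random.

\begin{Def}\label{deffirst}
A \emph{first order solution} assigns to each $(t,\mu)$ a nonempty set $\Uc(t,\mu)$ of semiconcave functions, with constants bounded locally uniformly in $t<0$ and uniformly in $\mu$. For every $\phi\in\Uc(t,\mu)$, there must exist:
\begin{itemize}
\item a random curve $(X_s)_{t\le s<0}$ with laws $m_s$, such that $m_t=\mu$ and $m_s\to\nu$;
\item a measurable source $F_s\in f(\cdot,m_s)+\lambda\Tc^*\,\overline{\operatorname{co}}\,\Uc(s,\Tc m_s)$;
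\item a continuous function $u$ such that $u_t=\phi$ and, for $t\le s<s'<0$,
\begin{equation}\label{dpp}
e^{-\lambda s}u_s(x)=\min_{\gamma_s=x}\Big\{\int_s^{s'}e^{-\lambda r}\big(L(\gamma_r,\dot\gamma_r)+F_r(\gamma_r)\big)dr+e^{-\lambda s'}u_{s'}(\gamma_{s'})\Big\}.
\end{equation}
\end{itemize}
In addition, $X$ must almost surely be a minimizer in \eqref{dpp} for $x=X_s$.
\end{Def}

\subsection{Existence and uniqueness}
\begin{Theorem}\label{first}
For every $\nu\in\Pc$ there is a first order solution. If $\mu$ has an almost everywhere positive density, then $\Uc(t,\mu)$ has a single element, which is the same for all first order solutions. It is the uniform limit, as $\sigma\to0$, of the solutions $U^\sigma(t,\mu)$ given by Theorem \ref{main}.
\end{Theorem}
\begin{proof}
\emph{Existence.} Let $\Uc(t,\mu)$ be the set of uniform limits of sequences $U^{\sigma_j}(t,\mu_j)$ with $\sigma_j\to0$ and $\mu_j\to\mu$. It is nonempty by Theorem \ref{reg}. Take such a sequence, and the corresponding characteristics $(u^j,m^j)$, sources $F^j$ and diffusions $X^j$.

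Locally in time, $u^j$ and $F^j$ are uniformly Lipschitz in $x$ and the drifts are uniformly bounded. The $u^j$ are value functions of stochastic control problems, so they are also equicontinuous in time. Along a subsequence, $u^j\to u$ locally uniformly, $X^j\to X$ in law, and $F^j\to F$ weakly in time. By Mazur's lemma, $F$ belongs to the required set. By \eqref{decay}, $m_s\to\nu$.

The uniform Lipschitz bound implies that $\int e^{-\lambda r}F^j_r(\gamma_r)dr$ converges uniformly on compact sets of curves. Testing the control problems with $\gamma+\sqrt{2\sigma_j}(B-B_s)$ gives the inequality $\le$ in \eqref{dpp}. The lower semicontinuity of the action, along the optimal diffusions, gives the reverse inequality and the minimality of $X$.

\emph{Estimates.} Consider any first order solution. Lemma \ref{semi} applies to \eqref{dpp}, by regularizing the data and adding a vanishing viscosity. As in Theorem \ref{reg}, we obtain $K(u_s)+K(F_s)\le C/|s|$.

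Let $p_s$ be a supergradient of $u_s$ at $X_s$. Compare $X$ on $[s-h,s]$ with the constant curve $X_{s-h}$ and let $h\to0$. For almost every $s$, this gives $L(X_s,\dot X_s)\le C+|p_s||\dot X_s|$. Hence $|\dot X_s|\le C(1+|p_s|)\le C/|s|$. Next, using the competitor $X+z$ and \eqref{Lag},
\[
e^{-\lambda t}\big(u_t(X_t+z)-u_t(X_t)\big)\le e^{-\lambda s}\big(u_s(X_s+z)-u_s(X_s)\big)+C|z|\log(t/s).
\]
Letting $z\to0$, we find $|p_s|\le Ca_s$, where $a_s=|t|^{-1}+\log(t/s)$. It follows that $W_2(m_s,\nu)\le C|s|a_s$.

\emph{Uniqueness.} Take $\phi^i\in\Uc^i(t,\mu^i)$ for two first order solutions $\Uc^1,\Uc^2$. Let $\Theta(s)\ge0$ be the expected excess cost of $X^2$ in the problem \eqref{dpp} for $u^1$ on $[t,s]$, plus the same quantity with the indices exchanged. It is nondecreasing in $s$, and
\[
e^{-\lambda t}\la w_t,\rho_t\ra=\Theta(s)+\int_t^se^{-\lambda r}\la F^1_r-F^2_r,\rho_r\ra\,dr+e^{-\lambda s}\la w_s,\rho_s\ra.
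\]
By \eqref{crit}, $\la w_s,\rho_s\ra\ge-C|s|a_s^2$, which tends to $0$. Moreover
\[
\int_t^0|\la F^1_r-F^2_r,\rho_r\ra|\,dr\le C\int_t^0a_r\,dr\le C.
\]
We can therefore repeat the iteration \eqref{gron}, whose bounds pass to closed convex hulls. It gives $\la\phi^1-\phi^2,\mu^1-\mu^2\ra\ge0$ for all $t$ and all choices of $\mu^i$ and $\phi^i$.

Now take $\mu^1=\mu^2=\mu$. The identity above gives $\Theta=0$, so $X=X^2$ is almost surely a minimizer for both $u^1$ and $u^2$. Suppose that $\phi^1$ and $\phi^2$ are differentiable at $X_t$. Using the competitor $X_r+z(1-(r-t)/h)_+$ and letting $z\to0$, we get
\[
\Big|D\phi^i(X_t)+\frac1h\int_t^{t+h}e^{-\lambda(r-t)}D_vL(X_r,\dot X_r)\,dr\Big|\le C_th,\qquad i=1,2.
\]
Letting $h\to0$ gives $D\phi^1(X_t)=D\phi^2(X_t)$. If $\mu$ has an almost everywhere positive density, then $D\phi^1=D\phi^2$ almost everywhere, and $\phi^1=\phi^2$ modulo constants. Applied to the solution constructed above, this also proves the convergence of $U^\sigma(t,\mu)$.
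\end{proof}

\begin{thebibliography}{99}
\bibitem{ACC} Y. Achdou, F. Camilli, I. Capuzzo-Dolcetta, Mean field games: numerical methods for the planning problem, \emph{SIAM J. Control Optim.} 50 (2012).
\bibitem{BDH} E. Bayraktar, Z. Ding, H. Horikawa, Kinetic mean-field planning via Schr\"odinger bridges: existence, penalization, and consistency bounds, arXiv:2610.28924.
\bibitem{Ber21} C. Bertucci, Monotone solutions for mean field games master equations: continuous state space and common noise, \emph{Comm. Partial Differential Equations} 48 (2023).
\bibitem{Ber23} C. Bertucci, Stochastic optimal transport and Hamilton--Jacobi--Bellman equations on the set of probability measures, arXiv:2306.04283.
\bibitem{BLL19} C. Bertucci, J.-M. Lasry, P.-L. Lions, Some remarks on mean field games, \emph{Comm. Partial Differential Equations} 44 (2019).
\bibitem{BLL21} C. Bertucci, J.-M. Lasry, P.-L. Lions, Master equation for the finite state space planning problem, \emph{Arch. Ration. Mech. Anal.} 242 (2021), 327--342.
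\bibitem{BLL23} C. Bertucci, J.-M. Lasry, P.-L. Lions, On Lipschitz solutions of mean field games master equations, arXiv:2302.05218.
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Annals of Mathematics Studies 201, Princeton University Press, 2019.
\bibitem{CS} P. Cardaliaguet, P. E. Souganidis, On first order mean field game systems with a common noise, arXiv:2009.12134.
\bibitem{CCL} G. Carlier, L. Chizat, M. Laborde, Displacement smoothness of entropic optimal transport, \emph{ESAIM Control Optim. Calc. Var.} 30 (2024).
\bibitem{Evans} L. C. Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{Fol} H. F\"ollmer, Random fields and diffusion processes, in \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XV--XVII}, Lecture Notes in Math. 1362, Springer, 1988.
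\bibitem{GMST} P. J. Graber, A. R. M\'esz\'aros, F. J. Silva, D. Tonon, The planning problem in mean field games as regularized mass transport, arXiv:1811.02706.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{Lions} P.-L. Lions, Lectures at the Coll\`ege de France, 2007--2011.
\bibitem{MZ} C. Mou, J. Zhang, Wellposedness of second order master equations for mean field games with nonsmooth data, \emph{Mem. Amer. Math. Soc.} (2024).
\bibitem{OPS} C. Orrieri, A. Porretta, G. Savar\'e, A variational approach to the mean field planning problem, \emph{J. Funct. Anal.} 277 (2019).
\bibitem{Por} A. Porretta, On the planning problem for the mean field games system, \emph{Dyn. Games Appl.} 4 (2014).
\bibitem{RTTY} Z. Ren, X. Tan, N. Touzi, J. Yang, Entropic optimal planning for path-dependent mean field games, arXiv:2203.07019.
\bibitem{San} F. Santambrogio, \emph{Optimal transport for applied mathematicians}, Birkh\"auser, 2015.
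\end{thebibliography}

\end{document}
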